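\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thm}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Radial NLS on the 3d ball: a short proof]{Almost sure global well posedness for the radial cubic Schr\"odinger equation on the 3d ball: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bourgain and Bulut proved that the Galerkin approximations of the radial cubic NLS on the unit ball of $\mathbb{R}^3$, with data in the support of the Gibbs measure, converge almost surely in $C_tH^s_x$ on every bounded time interval, for all $s<1/2$. We give a short proof of this theorem. It rests on one estimate for the product of an approximate solution with a free wave, and uses no Fourier restriction spaces.
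\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the Gibbs measure evolution of the defocusing cubic Schr\"odinger equation on the unit ball $B\subset\mathbb{R}^3$,
\[
\textrm{(NLS)}\qquad iu_t+\Delta u=|u|^2u,\qquad u|_{\partial B}=0,\qquad u|_{t=0}=\phi,
\]
with radial data. Typical data for the Gibbs measure just fail to belong to the critical space $H^{1/2}$.

Invariant Gibbs measures were used to construct global solutions by Bourgain \cite{B94,B96} on tori, and by Tzvetkov \cite{Tz} on the disc. In those works a local theory comes first, and invariance serves to iterate it. Bourgain and Bulut \cite{BBw,BB1,BB2} use invariance already to compare two approximate solutions. In \cite{BB2} they treated (NLS) in this way, by means of $X^{s,b}$ spaces, an endpoint variant of these spaces, and a trilinear estimate proved separately in a number of frequency and modulation regions. More recently, Burq, Camps, Sun and Tzvetkov \cite{BCST} constructed local solutions of (NLS) for rougher Gaussian data, using gauge transformations and random averaging operators; see \cite{FW} for related work on the disc. Their method gives structural information on the solution, which we do not pursue.

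Our purpose is to prove the theorem of \cite{BB2} by simpler means.

\subsection{The truncated equation and the random data}

The radial Dirichlet eigenfunctions of $B$ are $e_n(x)=\sin(n\pi|x|)/|x|$, $n\geq1$. Let $P_N$ be the orthogonal projection onto the span of $e_1,\dots,e_N$. Let $(g_n)$ be independent standard complex Gaussians on a probability space $(\Omega,\PP)$, and let $u_N$ solve
\begin{equation}\label{trunc}
i\partial_tu_N+\Delta u_N=P_N(|u_N|^2u_N),\qquad u_N(0)=\sum_{n\leq N}\frac{g_n(\omega)}{n\pi}e_n.
\end{equation}
This is an ordinary differential equation which conserves the $L^2$ norm, so $u_N$ is global.

\begin{thm}[Bourgain--Bulut \cite{BB2}]
Almost surely, for every $s<1/2$ and $T<\infty$, the full sequence $(u_N)_{N\geq1}$ converges in $C([0,T];H^s(B))$.
\end{thm}

The proof also gives a rate $O(N^{-\gamma})$, with a deterministic $\gamma=\gamma(s,T)>0$.

The difference of two solutions $u,\tilde u$ solves a real-linear equation whose coefficients are $O(|u|^2+|\tilde u|^2)$. Following Kato's theory of smooth perturbations \cite{Ka}, we test this potential against \emph{free} waves only. The main estimate says that, for time intervals $J\subset[0,T]$ and dyadic $H\leq R$,
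\begin{equation}\label{intro}
\int_J\int_B|(P_R-P_H)u_N|^2\,|e^{it\Delta}f|^2\,dx\,dt\leq\big(C|J|\log R+\Lambda_NH^{-1/20}\big)\|f\|_{L^2}^2
\end{equation}
for all radial $f$, where the moments of the random variable $\Lambda_N$ are bounded uniformly in $N$. The argument has four steps.
\begin{itemize}
\item[(i)] By invariance, the part of $u_N$ at frequency $K$ stays close to a free wave on time intervals of length $K^{-1/8}$ (Section 3).
\item[(ii)] The product of a Gaussian free wave with an arbitrary free wave is controlled by one random matrix estimate (Section 4).
\item[(iii)] These facts give \eqref{intro}, and a bound of this type implies stability in $L^2$ on time intervals of length $c/\log R$ (Section 5).
\item[(iv)] Iterating the stability estimate proves the theorem (Section 6).
\end{itemize}
Both passages from free waves to Duhamel integrals use the same elementary lemma on dyadic subintervals. This lemma takes the place of the function spaces, their embeddings and the modulation analysis of \cite{BB2}. We also need no bounds on correlations of eigenfunctions, and polynomial moments suffice in place of large deviation estimates.

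Several ideas come from \cite{BB2}: the use of invariance at fixed times, the logarithmic time step with decreasing frequency cutoffs, the separation of the two solutions in the nonlinear term, and the comparison of low frequencies with a reference solution in order to reach the full sequence. Lemma \ref{gauss} is a version of the $TT^*$ and divisor argument of \cite[Section 6]{BB2}; such random matrix bounds go back to \cite{B96} and are developed systematically in \cite{DNY}. Lemma \ref{dyadic} is the decomposition familiar from Kolmogorov's continuity theorem and from Christ and Kiselev \cite{CK}. The final iteration is in the spirit of Yudovich \cite{Yu}.

\section{Notation and preliminaries}

Set $v_N(t,r)=r\,u_N(t/\pi^2,x)$, where $|x|=r/\pi$ and $0<r<\pi$. Then \eqref{trunc} becomes
\begin{equation}\label{eq}
i\partial_tv_N+\partial_r^2v_N=P_NF(v_N),\qquad v_N(0)=P_N\vp,
\end{equation}
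where $P_N$ now truncates sine series,
\[
F(v)=\kappa\frac{|v|^2v}{r^2},\qquad \vp(r)=\sum_{n\geq1}\frac{g_n}{n}\sin nr,
\]
and $\kappa=\pi^{-2}$. We take $\E|g_n|^2=1$. Another normalization of $g_n$ or $e_n$ would only change the value of $\kappa>0$, which plays no role.

Integrals in $r$ are over $(0,\pi)$, and $dr$ is $2/\pi$ times Lebesgue measure, so that the functions $\sin nr$ are orthonormal. We write $\hat f(n)$ for the sine coefficients of $f$, and $\|\cdot\|$ for the norm of $L^2$ or $\ell^2$. Put $\|f\|_{H^s}^2=\sum n^{2s}|\hat f(n)|^2$. For $0\leq s\leq1$ this controls the $H^s(B)$ norm of the corresponding radial function, by interpolation between $s=0$ and $s=1$. It is therefore enough to prove the theorem for $v_N$.

The letters $H,K,M,R$ denote dyadic integers $1,2,4,\dots$, while $N$ is any positive integer. We write $k\sim K$ for $K<k\leq2K$, and set
\[
\Pi_K=P_{2K}-P_K,\qquad S(t)=e^{it\partial_r^2}.
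\]
Implicit constants may depend on $\kappa$, and on $q,\eps,T$ where these occur. They never depend on frequencies, on subintervals of $[0,T]$ or on $\omega$.

For an interval $J$ and functions $h,p$ of $(t,r)$, define
\[
\|h\|_J=\int\Big(\int_J|h|^2dt\Big)^{1/2}dr,\qquad
[p]_J=\sup_{\|f\|\leq1}\Big(\int_J\int\frac{|p|^2}{r^2}\,|S(t)f|^2\,dr\,dt\Big)^{1/2},
\]
with the supremum taken over finite sine sums $f$. By Minkowski's inequality,
\begin{equation}\label{super}
\sum_J\|h\|_J^2\leq\|h\|_I^2\qquad\text{for non-overlapping intervals }J\subset I.
\end{equation}
Since $|\sin nr|\leq nr$, we also have
\begin{equation}\label{bern}
|P_nf(r)|\leq rn^{3/2}\|f\|,\qquad\text{hence}\qquad[P_np]_J^2\leq|J|\,n^3\sup_{t\in J}\|p(t)\|^2.
\end{equation}

We use two classical facts. The first is hypercontractivity \cite[Chapter 5]{Ja}: a polynomial $Z$ of degree at most $4$ in the $g_n,\bar g_n$ satisfies
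\begin{equation}\label{hyper}
\|Z\|_{L^q(\PP)}\leq C_q\|Z\|_{L^2(\PP)},\qquad2\leq q<\infty.
\end{equation}
The second is the divisor bound \cite[Chapter XVIII]{HW}: for $\ell\neq0$ and either sign, the equation $n^2\pm k^2=\ell$ has $O_\eps(|\ell|^\eps)$ integer solutions. It implies that, uniformly in $\ell\neq0$,
\begin{equation}\label{div}
\#\{(k,n):\ k\sim K,\ n\geq1,\ n^2\pm k^2=\ell\}\lesssim K^\eps.
\end{equation}
Indeed, if there are two distinct solutions $(k,n)$ and $(k',n')$, then $n\leq|n^2-n'^2|\leq3K^2$, so that $|\ell|\lesssim K^4$.

\subsection{Free waves}

For a finitely supported sequence $c=(c_n)_{n\geq1}$, let
\[
\cE c(t)=\sum_nc_ne^{-in^2t}.
\]
For an integer $L\geq1$, the Fej\'er kernel $4L^{-2}|\sum_{0\leq l<L}e^{ilt}|^2$ is at least $1$ on $[0,1/L]$. Its Fourier coefficients are supported in $(-L,L)$ and bounded by $4/L$. Integrating against it over a period gives
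\begin{equation}\label{fejer}
\int_0^{1/L}\Big|\sum_\ell z_\ell e^{-i\ell t}\Big|^2dt\leq\frac{8\pi}{L}\sum_{|\lambda|<L}\Big|\sum_\ell z_{\ell+\lambda}\bar z_\ell\Big|.
\end{equation}

\begin{lemma}\label{free}
Let $J$ be an interval with $|J|\leq1$.
\begin{enumerate}
\item[(i)] If $|\theta_n(r)|\leq1$ for all $n$ and $r$, then
\[
\Big(\sum_n\Big|\int_J\int e^{in^2t}\theta_n(r)h(t,r)\,dr\,dt\Big|^2\Big)^{1/2}\lesssim|J|^{1/4}\|h\|_J.
\]
\item[(ii)] If $a$ is supported in $\{k\sim K\}$, then $\int_J|\cE a\,\cE c|^2dt\lesssim K^\eps\|a\|^2\|c\|^2$ for every $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $L=\lfloor1/|J|\rfloor$. Since $|n^2-m^2|<L$ implies $|n-m|<\sqrt L$, a translate of \eqref{fejer} gives
\[
\int_J|\cE c|^2dt\lesssim\frac1L\sum_{|n-m|<\sqrt L}|c_n||c_m|\lesssim|J|^{1/2}\|c\|^2.
\]
Part (i) follows by duality and the Cauchy--Schwarz inequality in $t$, for each fixed $r$. For (ii), enlarge $J$ to a period. The integral becomes $2\pi\sum_\ell|\sum_{k^2+n^2=\ell}a_kc_n|^2$, and we apply Cauchy--Schwarz and \eqref{div}.
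\end{proof}

For $J=[t,t']$ we write $\Delta_Jb=b(t')-b(t)$.

\begin{lemma}\label{dyadic}
Let $I$ be a compact interval with left endpoint $t_0$, and let $\mathcal D_j$ be its partition into $2^j$ equal intervals. Let $b$ be a continuous function from $I$ to a finite dimensional Hilbert space, and let $A(t)$ be a continuous family of linear maps from that space to another Hilbert space. Suppose that for every $j\geq1$,
\[
\|A(t)z\|_{L^2_t(J)}\leq\alpha_j\|z\|\quad\text{for all $z$ and all }J\in\mathcal D_j,\qquad\sum_{J\in\mathcal D_j}\|\Delta_Jb\|^2\leq\beta_j^2.
\]
Then $\|A(t)(b(t)-b(t_0))\|_{L^2_t(I)}\leq\sum_{j\geq1}\alpha_j\beta_j$.
\end{lemma}

\begin{proof}
Let $b_j(t)$ be the value of $b$ at the left endpoint of the interval of $\mathcal D_j$ containing $t$. Then $b(t)-b(t_0)=\sum_{j\geq1}(b_j-b_{j-1})(t)$. If $J'$ and $J$ are the left and right halves of an interval of $\mathcal D_{j-1}$, then $b_j-b_{j-1}$ vanishes on $J'$ and equals $\Delta_{J'}b$ on $J$. Hence $\|A(b_j-b_{j-1})\|_{L^2_t(I)}\leq\alpha_j\beta_j$, and we sum over $j$.
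\end{proof}

\section{A priori bounds}

The Gibbs measure of \eqref{eq} depends on $N$. It is convenient to work with a single measure that is dominated by all of them.

\begin{lemma}\label{nu}
There is a measure $\nu\leq\PP$ on $\Omega$, with the same null sets as $\PP$, such that
\[
\int\Psi(v_N(t))\,d\nu\leq\E\,\Psi(P_N\vp)
\]
for all $N$, all $t$ and all Borel functions $\Psi\geq0$.
\end{lemma}

\begin{proof}
Let $W(f)=\frac\kappa2\int|f|^4r^{-2}dr$. In the coordinates $a_n=\hat v_N(n)$, equation \eqref{eq} reads $i\dot a_n=\partial\mathcal H/\partial\bar a_n$, with $\mathcal H=\sum n^2|a_n|^2+W$. Its flow preserves $\mathcal H$ and Lebesgue measure. The law of $P_N\vp$ has density proportional to $\exp(-\sum n^2|a_n|^2)$, so we obtain the invariance of the Gibbs measure:
\[
\E\big[\Psi(v_N(t))e^{-W(P_N\vp)}\big]=\E\big[\Psi(P_N\vp)e^{-W(P_N\vp)}\big]\leq\E\,\Psi(P_N\vp).
\]
Since $\E|P_N\vp(r)|^2\leq\sum_n\min(r,1/n)^2\lesssim r$, we have $\sup_N\E\,W(P_N\vp)<\infty$. By convexity, $W(P_N\vp)$ is a nonnegative submartingale in $N$. Doob's inequality shows that $W_*=\sup_NW(P_N\vp)$ is almost surely finite, and we take $d\nu=e^{-W_*}d\PP$.
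\end{proof}

From now on $T\geq1$ is a fixed integer and $2\leq q<\infty$ is arbitrary. Write $v=v_N$, and set
\begin{gather*}
b(t)=S(-t)v(t),\\
h_K=|F(v)-F(P_Kv)|+K^{-1}|\partial_rF(P_Kv)|,\qquad X_K=\|h_K\|_{[0,T]}.
\end{gather*}

\begin{lemma}\label{apriori}
Uniformly in $N$, we have $\|X_K\|_{L^q(\nu)}\lesssim K^{-1/2+\eps}$. Moreover, for $|J|\leq1$,
\begin{equation}\label{incr}
\|\Pi_K\Delta_Jb\|\lesssim|J|^{1/4}\|h_K\|_J.
\end{equation}
\end{lemma}

\begin{proof}
Let $p=P_Kv$ and fix $(t,r)$. By Lemma \ref{nu}, the $L^q(\nu)$ norm of a linear functional of $v(t)$ is at most a constant times the standard deviation of the same functional of $P_N\vp$. Therefore
\begin{equation}\label{point}
\begin{gathered}
\|v\|_{L^q(\nu)}+\|p\|_{L^q(\nu)}\lesssim r^{1/2},\qquad\|v-p\|_{L^q(\nu)}\lesssim\min(r,K^{-1})^{1/2},\\
\|\partial_rp\|_{L^q(\nu)}+\|p/r\|_{L^q(\nu)}\lesssim K^{1/2}.
\end{gathered}
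\end{equation}
We have
\[
h_K\lesssim r^{-2}(|v|^2+|p|^2)|v-p|+K^{-1}|p/r|^2\big(|\partial_rp|+|p/r|\big),
\]
so H\"older's inequality gives
\[
\|h_K(t,r)\|_{L^q(\nu)}\lesssim r^{-1}\min(r,K^{-1})^{1/2}+K^{-1/2}\min(r^{-1},K).
\]
The integral of the right side in $r$ is $O(K^{-1/2}\log2K)$. The first claim follows from Minkowski's inequality.

For $k\sim K$ with $k\leq N$, equation \eqref{eq} and an integration by parts give
\[
i\partial_t\hat b(k)=e^{ik^2t}\int\Big(\big(F(v)-F(p)\big)\sin kr+\frac1k\,\partial_rF(p)\cos kr\Big)dr.
\]
There is no boundary term, because $F(p)$ vanishes at $0$ and $\pi$. For $k>N$ we have $\hat b(k)=0$. Thus \eqref{incr} follows from Lemma \ref{free}(i).
\end{proof}

\section{A bilinear estimate for Gaussian free waves}

For Gaussian coefficients we can remove the loss $K^\eps$ from Lemma \ref{free}(ii) and gain the length of the interval, up to a small error.

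Let $1\leq L\leq K$ be an integer. For $a=(a_k)_{k\sim K}$, let $Y(a)$ be the least nonnegative number such that
\begin{equation}\label{Y}
\int_0^{1/L}|\cE a\,\cE c|^2dt\leq\Big(\frac{16\pi}{KL}+Y(a)\Big)\|c\|^2\qquad\text{whenever $c_n=0$ for $n\leq L$}.
\end{equation}
This is a continuous function of $a$.

\begin{lemma}\label{gauss}
If $a_k=\theta_kg_k/k$ with deterministic $|\theta_k|\leq1$, then $\|Y(a)\|_{L^q(\PP)}\lesssim K^{-5/4+\eps}$, uniformly in $\theta$ and $L$.
\end{lemma}

\begin{proof}
In this proof $\eps$ may change from line to line. By \eqref{fejer}, the integral in \eqref{Y} is at most
\[
\frac{8\pi}{L}\sum_{|\lambda|<L}\Big|\sum_{j^2+n^2-k^2-m^2=\lambda}a_j\bar a_kc_n\bar c_m\Big|,
\]
where $j,k\sim K$ and $n,m>L$. Distinct integers larger than $L$ have squares that differ by more than $L$. So if $\{j,n\}$ meets $\{k,m\}$, then $(j,n)=(k,m)$ or $(j,n)=(m,k)$. These terms occur only for $\lambda=0$, and their absolute values sum to at most $2\|a\|^2\|c\|^2$.

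For given $\lambda$, call a triple $(m,j,k)$ \emph{admissible for $n$} if
\[
j^2+n^2-k^2-m^2=\lambda\qquad\text{and}\qquad\{j,n\}\cap\{k,m\}=\emptyset.
\]
The remaining terms sum to $\langle Q_\lambda c,c\rangle$, where $(Q_\lambda)_{mn}$ is the sum of $a_j\bar a_k$ over the pairs $(j,k)$ for which $(m,j,k)$ is admissible for $n$. Since $\|a\|^2\leq K^{-2}\sum_{k\sim K}|g_k|^2$, we obtain
\[
Y(a)\lesssim K^{-2}\Big|\sum_{k\sim K}(|g_k|^2-1)\Big|+\frac1L\sum_{|\lambda|<L}\|Q_\lambda\|_{\rm op}.
\]
The first term is $O(K^{-3/2})$ in $L^q$, by \eqref{hyper}. It remains to estimate $Q=Q_\lambda$ for fixed $\lambda$. Admissibility forces $n+m\leq|n^2-m^2|\leq4K^2$, so $Q$ has at most $4K^2$ nonzero rows and columns.

We have
\begin{equation}\label{QQ}
(Q^*Q)_{nn'}=\sum\bar a_ja_ka_{j'}\bar a_{k'},
\end{equation}
where the sum is over quintuples $(m,j,k,j',k')$ such that $(m,j,k)$ is admissible for $n$ and $(m,j',k')$ is admissible for $n'$. For fixed $n$, any one entry of an admissible triple determines the other two up to $O(K^\eps)$ choices. Indeed, fixing $m$, $j$ or $k$ fixes the nonzero integer $j^2-k^2$, $m^2+k^2$ or $m^2-j^2$ respectively, and \eqref{div} applies. The two triples have $m$ in common, so any one entry of a quintuple also determines the others up to $O(K^\eps)$ choices.

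It follows that \eqref{QQ} has $O(K^{1+\eps})$ terms, and that each term shares a Gaussian with only $O(K^\eps)$ others. Each term is $O(K^{-4})$ in $L^q$. In particular,
\[
\|(Q^*Q)_{nn}\|_{L^q}\lesssim K^{-3+\eps}.
\]
If $n\neq n'$, every term has mean zero. Indeed, since $j\neq k$, a nonzero mean would require $j=j'$ and $k=k'$, which forces $n=n'$. Terms that share no Gaussian are independent. Hence $\E|(Q^*Q)_{nn'}|^2\lesssim K^{-8}K^{1+\eps}$, and \eqref{hyper} gives
\[
\|(Q^*Q)_{nn'}\|_{L^q}\lesssim K^{-7/2+\eps}\qquad(n\neq n').
\]
The sum \eqref{QQ} is empty unless $|n^2-n'^2|\leq6K^2$, which leaves $O(K)$ values of $n'$ for each $n$. By Schur's test,
\[
\big\|\,\|Q\|_{\rm op}^2\big\|_{L^q}\leq\Big\|\max_{n\leq4K^2}\sum_{n'}|(Q^*Q)_{nn'}|\Big\|_{L^q}\lesssim K^{2/q}K^{-5/2+\eps}.
\]
We may assume that $q\geq1/\eps$, and the lemma follows.
\end{proof}

\section{The nonlinear term}

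We now prove the main estimate, together with two consequences of Lemma \ref{apriori}.

\begin{proposition}\label{main}
Let $1/4\leq\sigma<1/2$. There are random variables $\Lambda_N\geq1$, with $\sup_N\|\Lambda_N\|_{L^q(\nu)}<\infty$ for every $q<\infty$, such that
\begin{align}
\sup_{0\leq t\leq T}\|v_N(t)\|_{H^\sigma}&\leq\Lambda_N,\label{Hs}\\
\|F(v_N)-F(P_Rv_N)\|_{[0,T]}&\leq\Lambda_NR^{-1/4},\label{err}\\
[(P_R-P_H)v_N]_J^2&\leq C|J|\log R+\Lambda_NH^{-1/20}\label{key}
\end{align}
for all dyadic $H\leq R$ and all intervals $J\subset[0,T]$. Here $C$ is an absolute constant.
\end{proposition}

\begin{proof}
We keep the notation of Section 3. Let $\psi_K(r)=(Kr)^{1/2}+(Kr)^{-1/2}$. We claim that for all $J\subset[0,T]$ and $\|f\|\leq1$,
\begin{equation}\label{block}
\int_J\int\psi_K\frac{|\Pi_Kv|^2}{r^2}\,|S(t)f|^2\,dr\,dt\leq C|J|+\Gamma_K,\qquad\|\Gamma_K\|_{L^q(\nu)}\lesssim K^{-1/17},
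\end{equation}
where $C$ is absolute and $\Gamma_K$ does not depend on $J$ or $f$.

Assume this for the moment. With a large constant $C_T$, put
\[
\Lambda_N=C_T\Big(1+\|\vp\|+\sum_KK^\sigma\big(\|\Pi_K\vp\|+X_K\big)+\sum_KK^{1/20}\Gamma_K\Big).
\]
Its moments are bounded uniformly in $N$, by \eqref{block}, Lemma \ref{apriori} and the fact that $\|\Pi_K\vp\|$ is $O(K^{-1/2})$ in $L^q$. Conservation of mass gives $\|P_1v(t)\|\leq\|\vp\|$, and \eqref{incr} gives $\|\Pi_Kv(t)\|\lesssim\|\Pi_K\vp\|+X_K$ on $[0,T]$. This proves \eqref{Hs}. The left side of \eqref{err} is at most $X_R$, which proves \eqref{err}. Finally, $\sum_K\psi_K(r)^{-1}\lesssim1$, so by Cauchy--Schwarz
\[
|(P_R-P_H)v|^2\lesssim\sum_{H\leq K<R}\psi_K|\Pi_Kv|^2.
\]
Thus \eqref{key} follows by summing \eqref{block}.

To prove \eqref{block}, let $\eps=10^{-3}$, $L=\lfloor K^{1/8}\rfloor$ and $\rho(r)=\min(1,2Kr)$. Note that
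\begin{equation}\label{weights}
\int\psi_K\,dr\lesssim K^{1/2},\qquad\int\psi_K\frac{\rho^2}{r^2}\,dr\lesssim K.
\end{equation}
Fix $r$, and write
\[
S(t)f(r)=S(t)P_Lf(r)+\cE c(t),\qquad c_n=\mathbf 1_{n>L}\,\hat f(n)\sin nr.
\]
Then $\|c\|\leq1$, and $|S(t)P_Lf(r)|^2\leq r^2L^3$ by \eqref{bern}.

Divide $[0,T]$ into $TL$ intervals $I=[\tau,\tau+1/L]$. For $k\sim K$ let $\theta_k=\sin(kr)/\rho$, so that $|\theta_k|\leq1$, and let $\theta_k=0$ for other $k$. On $I$ we have
\[
\rho^{-1}\Pi_Kv(t,r)=\cE\big(\theta\hat v(\tau)\big)(t-\tau)+\cE\big(\theta(\hat b(t)-\hat b(\tau))\big)(t),
\]
where sequences are multiplied termwise. Multiply this identity by $\cE c(t)$. To the first term we apply \eqref{Y}, translated in time. To the second we apply Lemma \ref{dyadic}, with the function $\Pi_Kb$ and the maps $A(t)z=\cE(\theta\hat z)(t)\,\cE c(t)$. By Lemma \ref{free}(ii), \eqref{incr} and \eqref{super}, its hypotheses hold with
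\[
\alpha_j\lesssim K^{\eps/2},\qquad\beta_j\lesssim(2^jL)^{-1/4}\|h_K\|_I.
\]
The result is
\[
\int_I|\Pi_Kv\,\cE c|^2dt\leq2\rho^2\Big(\frac{16\pi}{KL}+Y(\theta\hat v(\tau))+C'K^\eps L^{-1/2}\|h_K\|_I^2\Big).
\]
The interval $J$ is covered by at most $L|J|+2$ of the intervals $I$. Sum over these, and integrate against $\psi_Kr^{-2}dr$. By \eqref{super} and \eqref{weights}, we obtain the first inequality in \eqref{block}, with $\Gamma_K$ a constant multiple of
\[
L^3\int_0^T\!\!\int\psi_K|\Pi_Kv|^2dr\,dt+\frac1L+\sum_\tau\int\psi_K\frac{\rho^2}{r^2}\,Y\big(\theta(r)\hat v(\tau)\big)\,dr+K^{1+\eps}L^{-1/2}X_K^2.
\]
Here the first term comes from $P_Lf$, and the sum runs over all $TL$ values of $\tau$.

We estimate the $L^q(\nu)$ norm of this expression by Minkowski's inequality and \eqref{weights}. For the first term we use $\|\Pi_Kv(t,r)\|_{L^{2q}(\nu)}\lesssim K^{-1/2}$, which follows from \eqref{point}. For the third we use Lemma \ref{nu}, and then Lemma \ref{gauss} with the multipliers $\theta_k\mathbf 1_{k\leq N}$. For the fourth we use Lemma \ref{apriori}. This gives
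\[
\|\Gamma_K\|_{L^q(\nu)}\lesssim L^3K^{-1/2}+L^{-1}+LK^{-1/4+\eps}+L^{-1/2}K^{3\eps}\lesssim K^{-1/17}.\qedhere
\]
\end{proof}

The next lemma is deterministic. It shows that the seminorms $[\,\cdot\,]_J$ control the difference of two solutions.

\begin{lemma}\label{stab}
There is $\zeta\in(0,1)$, depending only on $\kappa$, with the following property. Let $I=[t_0,t_1]$ with $|I|\leq1$, let $p,\tilde p\in C^1(I;P_RL^2)$, and suppose that $w=p-\tilde p$ satisfies
\[
i\partial_tw+\partial_r^2w=P_R\big(F(p)-F(\tilde p)+E\big).
\]
If $[p]_J^2+[\tilde p]_J^2\leq\zeta(|J|/|I|)^{1/80}$ for all intervals $J\subset I$, then
\[
\|w(t_1)\|\leq2\|w(t_0)\|+C\|E\|_I,
\]
where $C$ depends only on $\kappa$.
\end{lemma}

\begin{proof}
Let $V=(|p|^2+|\tilde p|^2)/r^2$. This function is bounded, and $|F(p)-F(\tilde p)|\lesssim V|w|$. Set
\[
b(t)=S(-t)w(t),\qquad A(t)=V^{1/2}S(t),\qquad y(J)=\|V^{1/2}w\|_{L^2(J\times(0,\pi))}.
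\]
The first hypothesis of Lemma \ref{dyadic} holds with $\alpha_j^2=\zeta2^{-j/80}$, including for $j=0$. Pair Duhamel's formula with a unit vector of $P_RL^2$, and use Cauchy--Schwarz for $F(p)-F(\tilde p)$ and Lemma \ref{free}(i) for $E$. We get
\begin{equation}\label{dual}
\|\Delta_Jb\|\lesssim\alpha_jy(J)+\|E\|_J,\qquad J\in\mathcal D_j,\ j\geq0.
\end{equation}
By \eqref{super}, the second hypothesis holds with $\beta_j\lesssim\alpha_jy(I)+\|E\|_I$. Since $A(t)b(t)=V^{1/2}w(t)$, Lemma \ref{dyadic} yields
\[
y(I)\lesssim\zeta^{1/2}\|w(t_0)\|+\zeta\,y(I)+\zeta^{1/2}\|E\|_I.
\]
For small $\zeta$ the middle term is absorbed by the left side. Then \eqref{dual} with $j=0$ gives $\|\Delta_Ib\|\lesssim\zeta\|w(t_0)\|+\|E\|_I$, which proves the lemma if $\zeta$ is small enough.
\end{proof}

\section{Proof of the theorem}

It suffices to treat one integer $T$ and one $s\in[0,1/2)$, since countably many such pairs cover all cases. Choose $\sigma\in(s,1/2)$ with $\sigma\geq1/4$, and let $\Lambda_N$ be given by Proposition \ref{main}. Apply Markov's inequality with large $q$, and then the Borel--Cantelli lemma, for the measure $\nu$. Since $\nu$ and $\PP$ have the same null sets, almost surely
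\begin{equation}\label{BC}
\Lambda_N=N^{o(1)}\ \text{ as }N\to\infty,\qquad\Lambda_M\leq(\log M)^{1/200}\ \text{ for all large dyadic }M.
\end{equation}
Fix $\omega$ for which \eqref{BC} holds. The rest of the proof is deterministic.

Let $\beta\in(0,1/400]$ be a constant depending only on $T$ and $\kappa$, to be chosen in Step 3. Let $M$ be dyadic and large, and let $M\leq N\leq2M$. How large $M$ must be may depend on $\omega$, but not on $N$. In particular we assume $\Lambda_M,\Lambda_N\leq M^\beta$. Set
\[
D(t)=\|v_N(t)-v_M(t)\|.
\]
By \eqref{Hs}, $D(0)=\|(1-P_M)v_N(0)\|\leq M^{\beta-1/4}$. Let $t_*$ be the largest time in $[0,T]$ such that
\begin{equation}\label{boot}
D\leq M^{-30\beta}\quad\text{on }[0,t_*].
\end{equation}

\smallskip\noindent
\emph{Step 1: the potential.} Let $R$ be dyadic with $M^\beta\leq R\leq M$, and let $J\subset[0,t_*]$ with $0<|J|\leq1$. We claim that
\begin{equation}\label{pot}
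[P_Rv_M]_J^2+[P_Rv_N]_J^2\leq C_1\big(|J|\log R+(\log M)^{1/100}|J|^{1/80}\big),
\end{equation}
with an absolute constant $C_1\geq1$.

Let $H_1$ be the least dyadic integer with $H_1\geq|J|^{-1/4}$. Use \eqref{bern} and \eqref{Hs} for frequencies up to $H_1$, and \eqref{key} for any higher ones. For every dyadic $R'\leq R$ this gives
\begin{equation}\label{ref}
[P_{R'}v_M]_J^2\lesssim\Lambda_M^2|J|H_1^3+|J|\log R+\Lambda_MH_1^{-1/20}\lesssim|J|\log R+\Lambda_M^2|J|^{1/80}.
\end{equation}
By \eqref{BC}, this is a bound of the required form.

We know less about $\Lambda_N$, so we replace the low frequencies of $v_N$ by those of $v_M$. Let $H_2$ be the least dyadic integer with $H_2\geq M^{20\beta}H_1$, let $H=\min(H_2,R)$, and write
\[
P_Rv_N=P_Hv_M+P_H(v_N-v_M)+(P_R-P_H)v_N.
\]
The first term is covered by \eqref{ref}. For the second, \eqref{bern} and \eqref{boot} give
\[
[P_H(v_N-v_M)]_J^2\leq|J|H_2^3M^{-60\beta}\lesssim|J|^{1/4}.
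\]
The third vanishes unless $H=H_2$, and in that case \eqref{key} gives
\[
[(P_R-P_H)v_N]_J^2\leq C|J|\log R+M^\beta H_2^{-1/20}\leq C|J|\log R+|J|^{1/80}.
\]
This proves \eqref{pot}.

\smallskip\noindent
\emph{Step 2: a time step of fixed length.} Let $\delta=\zeta/(2C_1\log R)$. Since $\log R\geq\beta\log M$, we have $(\log M)^{1/100}\delta^{1/80}\to0$ as $M\to\infty$, uniformly in $R$. So for large $M$ and $|J|\leq\delta$, the right side of \eqref{pot} is at most $\zeta(|J|/\delta)^{1/80}$.

Since $R\leq M\leq N$, Lemma \ref{stab} now applies on every interval $I\subset[0,t_*]$ with $|I|\leq\delta$, with $p=P_Rv_N$, $\tilde p=P_Rv_M$ and
\[
E=\big(F(v_N)-F(P_Rv_N)\big)-\big(F(v_M)-F(P_Rv_M)\big).
\]
By \eqref{err} and \eqref{Hs}, both $\|E\|_I$ and $\|(1-P_R)(v_N-v_M)(t)\|$ are at most $2M^\beta R^{-1/4}$.

Put $\eta=\zeta/(32C_1)$, which depends only on $\kappa$. An interval of length at most $\eta$ splits into at most $1+\frac1{16}\log R$ intervals of length at most $\delta$. Iterating Lemma \ref{stab} over these, we obtain
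\begin{equation}\label{step}
D(t)\lesssim R^{1/16}\big(D(t')+M^\beta R^{-1/4}\big),\qquad0\leq t'\leq t\leq\min(t'+\eta,t_*),
\end{equation}
for every dyadic $R\in[M^\beta,M]$.

\smallskip\noindent
\emph{Step 3: iteration.} Let $m=\lceil T/\eta\rceil$, $\beta=2^{-m}/200$ and $\mu_i=M^{2^{-i}}$. We show by induction on $i=0,\dots,m$ that
\[
D\leq M^\beta\mu_i^{-1/4}\quad\text{on }[0,\min(i\eta,t_*)].
\]
The case $i=0$ is the bound on $D(0)$. Assume the claim for some $i<m$, and let $t\leq\min((i+1)\eta,t_*)$. Apply \eqref{step} with $t'=\min(t,i\eta)$ and the dyadic integer $R\in(\mu_i/2,\mu_i]$. This choice is allowed because $M^{400\beta}\leq\mu_i\leq M$. We get $D(t)\lesssim M^\beta\mu_i^{-3/16}$. For large $M$ it follows that $D(t)\leq M^\beta\mu_i^{-1/8}=M^\beta\mu_{i+1}^{-1/4}$, which completes the induction.

The case $i=m$ says that $D\leq M^{-49\beta}$ on $[0,t_*]$. This improves \eqref{boot} strictly, so $t_*=T$ by continuity. Interpolating with \eqref{Hs} and using \eqref{BC}, we conclude that
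\[
\sup_{0\leq t\leq T}\|v_N(t)-v_M(t)\|_{H^s}\leq M^{-49\beta(1-s/\sigma)}(\Lambda_N+\Lambda_M)^{s/\sigma}\leq M^{-\gamma}
\]
for all large dyadic $M$ and all $N\in[M,2M]$, where $\gamma=48\beta(1-s/\sigma)>0$. These bounds are summable over dyadic $M$. Hence the full sequence $(v_N)$ converges in $C([0,T];H^s)$, at the rate $O(N^{-\gamma})$. \qed

\begin{remark}
The limit $v_*$ solves the untruncated equation. By Fatou's lemma, $\Lambda_N$ is almost surely bounded along some subsequence. For fixed $R$, the functions $F(P_Rv_N)$ converge uniformly, by \eqref{bern}. So \eqref{err} shows that $F(v_N)$ is Cauchy in the norm $\|\cdot\|_{[0,T]}$ along that subsequence. Its limit is $F(v_*)$, because a further subsequence of $(v_N)$ converges almost everywhere. We may therefore pass to the limit in the equation for each sine coefficient.
\end{remark}

\end{document}
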